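\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Ising gates in series]
{Ising gates in series: two-party circuits beyond the single-gate time limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two parties coupled by the Ising interaction need time $\theta$ to perform the gate $e^{-i\theta Z\otimes Z}$, whatever ancillas and entanglement they hold. We show that any circuit with $n$ such gates can nevertheless be run in time $n\sin\theta+o(n)$ with vanishing error, and in time $(\theta-c)n+O(1)$, $c>0$, with no error. The single-copy Ising cost of Vidal, Hammerer and Cirac is therefore not the asymptotic cost of any nonlocal two-qubit gate. The time per CNOT falls from $\pi/4$ to $1/\sqrt2$, and the time per exchanged pair of qubits from $\pi/2$ to $\sqrt2$. The construction uses a shared clock that evolves by a shift and a reflection. The constant $\sin\theta$ is optimal among protocols that reach the data only through the generators of the gates.
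\end{abstract}

\maketitle

\section{Introduction}

The time needed to build a nonlocal gate from a given interaction is a basic quantity of quantum control \cite{KBG}, \cite{VHC}. Two parties, Alice and Bob, may apply instantaneous local unitaries, and are coupled by the Ising Hamiltonian $Z\otimes Z$ acting on one qubit of each. Every two-qubit gate is locally equivalent to
\begin{equation}\label{canon}
e^{-i\theta_1X\otimes X}\,e^{-i\theta_2Y\otimes Y}\,e^{-i\theta_3Z\otimes Z},\qquad \pi/4\ge\theta_1\ge\theta_2\ge|\theta_3|,
\end{equation}
and its minimal time without ancillas, called its interaction cost, is
\begin{equation}\label{cost}
\theta_1+\theta_2+|\theta_3| .
\end{equation}
In particular a CNOT costs $\pi/4$. At the end of \cite{VHC}, Vidal, Hammerer and Cirac raise the asymptotic problem, in which many copies of one gate are to be performed.

Some savings are known. Entanglement can catalyze the simulation of one Hamiltonian by another \cite{VC}, and a SWAP asymptotically requires two CNOTs rather than three \cite{Har}. Neither fact helps with the gate
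\[
G(\theta)=e^{-i\theta Z\otimes Z},\qquad 0<\theta\le\pi/4,
\]
which the interaction produces directly. One copy of it takes time $\theta$ even with arbitrary ancillas and entanglement (see Section 2).

For many copies the known lower bound comes from entanglement, which is generated at a rate of at most $\alpha\approx1.912$ ebits per unit time \cite{Dur}, \cite{CLVV}, \cite{BHLS}. The asymptotic time per CNOT thus lies between $1/\alpha$ and $\pi/4$. The same gap, a factor $1.502$, separates the protocols for reversing a spin chain \cite{Rau}, \cite{BSGC} from the lower bound of \cite{BSGC}. To our knowledge the value $\pi/4$ has not been improved.

The purpose of this paper is to show that the gates $G(\theta)$ become faster when many of them are performed. They need not be parallel: we allow any circuit made of $n$ gates $G(\theta)$ between Alice and Bob and of arbitrary local unitaries. No classical communication and no prior entanglement are supplied. We prove three statements, with constants that do not depend on the circuit.

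\smallskip
(i) For every $\ve>0$ the circuit can be implemented in time $(\sin\theta+\ve)n+O(n^{2/3})$, with error $O(n^{-1/3})$ and $O(\log n)$ ancilla qubits.

(ii) There is $c(\theta)>0$ such that the circuit can be implemented exactly in time $(\theta-c(\theta))n+O(1)$, with $O(1)$ ancilla qubits.

(iii) The constant $\sin\theta$ in (i) is optimal among protocols that act on the data only through the generators of the gates, in the sense made precise in Section 7.
\smallskip

\noindent Apply (i) and (ii) to each factor of \eqref{canon}. The asymptotic cost of a two-qubit gate is then at most $\sin\theta_1+\sin\theta_2+\sin|\theta_3|$, and for every nonlocal gate it is strictly below \eqref{cost} even when no error is allowed. We do not determine the asymptotic cost over all protocols. For the CNOT, it is now confined to $[1/\alpha,\,1/\sqrt2]$.

The method has antecedents. The clock register goes back to Feynman \cite{Fey}, and computation by scattering of a wave packet to \cite{FGG}. In the query model, the cost of a stationary flow is the Las Vegas complexity of \cite{BY}, \cite{BJY}, and wave packets were recently used to attain the adversary bound for ordered search \cite{CC}. The value $\sin\theta$ is what the adversary method gives for a fractional query \cite{Bel}. In these settings every operation on the workspace is free. Our clock is divided between two parties, so that interference between its states consumes interaction time. The point is to reach $\sin\theta$ when only permutations of the clock states are free.

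\section{Ising pulses and a shared clock}

A protocol is a finite sequence of local unitaries and pulses $e^{-itZ\otimes Z}$, $t\ge0$. Its time is the sum of the $t$'s. The ancillas start in a product state $|0\rangle$. The protocol $V$ implements $U$ with error $\ve$ if, after a choice of global phase,
\[
\|V(\psi\otimes|0\rangle)-U\psi\otimes|0\rangle\|\le\ve
\]
for all unit vectors $\psi$.

Let us first check that a single gate cannot be accelerated. Suppose that a protocol of time $T$ implements $G(\theta)$ exactly. Here we let the ancillas start in any entangled state and end in any state that is independent of the data. Multiply all pulse lengths by $\lambda$, call the result $V_\lambda$, and put
\[
f(\lambda)=\big\langle\, i\,[V_\lambda^{-1}X_BV_\lambda,\;X_A]\,\big\rangle ,
\]
where $X_A,X_B$ act on the two data qubits and the expectation is taken in the initial state. The function $f$ is entire of exponential type at most $2T$. On the real axis it is real and bounded by $2$. Moreover $f(0)=0$, and $f(1)=2\sin2\theta$ for a suitable input. A real entire function of type $\sigma$ that is bounded by $M$ on the real axis satisfies $f'^2+\sigma^2f^2\le\sigma^2M^2$ there \cite[\S11.4]{Boas}. Hence $\arcsin(f(1)/2)\le2T$, that is, $T\ge\theta$.

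We now describe the operations to be used. Let $A$ and $B$ be Hermitian involutions on the spaces of Alice and Bob. Then $e^{-itA\otimes B}$ takes time $|t|$: each party computes the eigenvalue of its involution into an ancilla qubit, the pulse is applied to these two qubits, and the eigenvalues are uncomputed. By moving all local unitaries to the end, we may assume that the circuit is $U_n$, where
\begin{equation}\label{circuit}
U_j=G_j\cdots G_1,\qquad G_j=e^{-i\theta P_j},\qquad P_j=A_j\otimes B_j ,
\end{equation}
with Hermitian involutions $A_j,B_j$. The $P_j$ need not commute.

Each party holds a copy of a register with a finite set of labels $x$. We stay in the span of the vectors $|x\rangle_A|x\rangle_B$, which we write as $|x\rangle$ and call the clock. A permutation of the labels is free, since both parties apply it locally. A known clock state on $D$ labels can be prepared or erased in time $O(\log D)$, because Alice can prepare it alone and copy it with $\lceil\log_2D\rceil$ CNOTs.

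Divide the labels into single labels and pairs, and assign to each of these blocks one of the generators
\begin{equation}\label{gens}
\pm P_j\ \ \text{(single label)},\qquad \pm\sigma_xP_j\ \ \text{or}\ \ \pm\sigma_y\ \ \text{(pair)} .
\end{equation}
The index $j$ and the sign may depend on the block, and $\sigma_x,\sigma_y$ are Pauli matrices on the two labels of a pair. Each generator is the restriction of a product of local involutions, namely
\[
(\pm A_j)\otimes B_j,\qquad (\pm\sigma_xA_j)\otimes(\sigma_xB_j),\qquad (\pm\sigma_x)\otimes\sigma_y .
\]
Take the direct sum over the blocks on Alice's side, and likewise on Bob's side. This gives one product of involutions, which realizes all the chosen generators at once. The blocks and signs can be changed at any moment, and a block can idle by reversing its sign halfway. Therefore, \emph{in time $t$, disjoint groups of labels can undergo independent sequences of rotations with generators \eqref{gens}, provided that the absolute values of the angles met by each label add up to at most $t$.}

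\section{A clock with shifts and reflections}

Fix an integer $m\ge1$, and define $\mu>0$ and $\Delta\in(0,\pi/2)$ by
\begin{equation}\label{param}
\tanh2m\mu=\sin\theta,\qquad \sin\Delta=\tanh\mu .
\end{equation}
Note that $\Delta\to0$ as $m\to\infty$.

Take integers as labels. For $j=1,\dots,n$, the $2m$ labels $2m(j-1)+1,\dots,2mj$ form the $j$-th cell. Let $R_j$ be the reflection of this cell about its midpoint, extended by zero, and let $S|x\rangle=|x+1\rangle$. One step of the protocol is
\begin{equation}\label{step}
W=S\,\exp\Big(-i\Delta\sum_{j=1}^nR_jP_j\Big).
\end{equation}
The operator $R_j$ acts as $\sigma_x$ on each of $m$ pairs, so a step takes time $\Delta$. We shall make $O(n)$ steps, and hence the integers may be replaced by a cycle of $O(n)$ labels.

Consider one cell, and number its labels $1,\dots,2m$. Let $a_k(t)$ be the data vector attached to label $k$ after $t$ steps, and put $a_k(z)=\sum_{t\ge0}a_k(t)z^t$. Suppose that $a_k(0)=0$ for $k\ge2$. On the eigenspace $P_j=s$, $s=\pm1$, formula \eqref{step} gives
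\begin{equation}\label{rec}
a_{k+1}(z)=z\,\big(\cos\Delta\;a_k(z)-is\sin\Delta\;a_{2m+1-k}(z)\big),\qquad k=1,\dots,2m .
\end{equation}
Here $a_1$ is the input of the cell, and $a_{2m+1}$ is the input of the next one.

We solve \eqref{rec} from the centre outwards, in the form
\[
a_{m+k+1}=t_k(z)\,a_{m-k+1},\qquad t_0=1 .
\]
Write $\sigma=\sin\Delta$, $l=m-k+1$, $r=m+k$ and $w=z\,t_{k-1}(z)$. Since $a_r=t_{k-1}a_{l+1}$, equation \eqref{rec} at the label $l$ reads $a_r=w(\cos\Delta\,a_l-is\sigma a_r)$. Substituting its solution into \eqref{rec} at the label $r$, we obtain a recursion of Schur type:
\begin{equation}\label{schur}
t_k(z)=z\,\frac{w-is\sigma}{1+is\sigma w},\qquad w=z\,t_{k-1}(z).
\end{equation}
The fraction is an automorphism of the unit disc in the variable $w$. Consequently each $t_k$ is a finite Blaschke product. It is analytic on the closed disc and has modulus one on the circle.

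\section{Explicit expression for the phase and the delay}

We need the value of $t_m$ and the derivative of its argument at $z=1$. Since $\sigma=\tanh\mu$, the addition formula for $\tanh$ and \eqref{schur} give
\begin{equation}\label{phase}
t_k(1)=\frac{1-is\tanh k\mu}{1+is\tanh k\mu}=e^{-is\varphi_k},\qquad \sin\varphi_k=\tanh2k\mu ,
\end{equation}
with $0\le\varphi_k<\pi/2$. By \eqref{param}, $\varphi_m=\theta$.

Let $\tau_k$ be the derivative of $\arg t_k(e^{i\omega})$ at $\omega=0$. At the point $w=e^{-is\varphi_{k-1}}$, the automorphism in \eqref{schur} stretches the circle by the factor
\[
\frac{1-\sigma^2}{|1+is\sigma w|^2}=\frac{1-\sigma^2}{1+\sigma^2+2\sigma\sin\varphi_{k-1}}=\frac{\cosh2(k-1)\mu}{\cosh2k\mu}.
\]
Hence $\tau_0=0$ and
\[
\tau_k\cosh2k\mu-\tau_{k-1}\cosh2(k-1)\mu=\cosh2k\mu+\cosh2(k-1)\mu .
\]
The right-hand side equals $\coth\mu\,\big(\sinh2k\mu-\sinh2(k-1)\mu\big)$. Summing over $k$, we find for both values of $s$
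\begin{equation}\label{delay}
\tau:=\tau_m=\coth\mu\,\tanh2m\mu=\frac{\sin\theta}{\sin\Delta}.
\end{equation}

Let $T_j(z)$ be $t_m(z)$ with $s$ replaced by $P_j$. This operator is unitary for $|z|=1$. By \eqref{phase}, \eqref{delay} and Taylor's formula,
\begin{equation}\label{cell}
\|T_j(e^{i\omega})-e^{i\tau\omega}G_j\|\le C\omega^2,\qquad|\omega|\le\pi ,
\end{equation}
where $C$ depends only on $\theta$ and $m$. Thus a broad packet undergoes the gate $G_j$ and is delayed by $\tau$ steps.

Let $N$ be an integer nearest to $n\tau$. All factors being unitary, the errors in \eqref{cell} add, and
\begin{equation}\label{all}
\|T_n(e^{i\omega})\cdots T_1(e^{i\omega})-e^{iN\omega}U_n\|\le Cn\omega^2+|\omega|/2 .
\end{equation}

Put $L=\lceil n^{2/3}\rceil+1$. Let $f(t)$ be proportional to $\sin^2(\pi t/L)$ for $0\le t\le L$ and zero otherwise, with $\sum f(t)^2=1$. Its first and second differences have $\ell^2$ norms $O(L^{-1})$ and $O(L^{-2})$.

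We prepare the clock in the state $\sum_tf(t)|1-t\rangle$. For a data vector $\psi$, the input of the first cell at time $t$ is then $f(t)\psi$. Let $b(t)$ be the vector attached to the label $2mn+1$ at time $t$. By Section 3,
\[
\sum_tb(t)z^t=T_n(z)\cdots T_1(z)\sum_tf(t)z^t\,\psi .
\]
We use Parseval's identity, the bound \eqref{all} and the inequality $|\omega|\le\frac\pi2|1-e^{i\omega}|$. They give $\sum_t\|b(t)\|^2=1$ and
\begin{equation}\label{err}
\Big(\sum_t\|b(t)-f(t-N)U_n\psi\|^2\Big)^{1/2}=O(nL^{-2}+L^{-1})=O(n^{-1/3}).
\end{equation}

Stop after $N+L$ steps. To the right of the cells the evolution is a pure shift. For $t\le N+L$, the vector $b(t)$ is therefore attached to the label $2mn+1+N+L-t$. Compare the state with the target
\begin{equation}\label{target}
\sum_{t=N}^{N+L}f(t-N)\,|2mn+1+N+L-t\rangle\otimes U_n\psi .
\end{equation}
Their inner product is $\sum_tf(t-N)\langle U_n\psi,b(t)\rangle$, and both are unit vectors. Their distance is thus exactly the left-hand side of \eqref{err}. The clock state in \eqref{target} is a translate of the initial one, so it can be erased in time $O(\log n)$. The total time is
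\begin{equation}\label{time}
(N+L)\Delta+O(\log n)=\frac{\Delta}{\sin\Delta}\;n\sin\theta+O(n^{2/3}).
\end{equation}
Choosing $m$ large proves (i). Letting $m$ grow slowly with $n$ gives time $n\sin\theta+o(n)$ and error $o(1)$.

For $\theta=\pi/4$, the coefficient of $n$ in \eqref{time} is about $0.729$ for $m=1$ and $0.713$ for $m=2$, against $\pi/4\approx0.785$. The shift alone would take time $2m\Delta$ to carry a label through a cell. The packet is faster because the reflection passes amplitude from the entrance of the cell to its exit.

\section{Another form of the protocol, without error}

The error in \eqref{err} is due to dispersion. To prove (ii), we use a bounded number of labels and let the rotation angles depend on time in such a way that the packet recovers its shape exactly.

Put $P_j=I$ for $j\le0$ and $j>n$, and extend $U_j$ accordingly. These additional gates contribute only known phases. We say that a label is in gate $j$ with amplitude $\zeta=\xi+i\eta$ if the data vector attached to it is
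\[
(\xi+i\eta P_j)\,U_{j-1}\psi .
\]
If $\zeta=re^{-i\varphi}$, we call $r^2$ the mass of the label, $\varphi$ its phase, and $(j-1)\theta+\varphi$ its position. Phase $\theta$ in gate $j$ is the same as phase $0$ in gate $j+1$.

On amplitudes, the first generator in \eqref{gens} changes the phase at unit rate. For two labels in the same gate, the other generators act on $(\zeta_1,\zeta_2)$ as $e^{-i\beta\sigma_x}$ and $e^{-i\beta\sigma_y}$. Along the rotation $e^{-i\beta\sigma_x}$ we have, with $d=\varphi_2-\varphi_1$,
\begin{equation}\label{flow}
\frac{d(r_1^2)}{d\beta}=-\frac{d(r_2^2)}{d\beta}=-2r_1r_2\sin d,\qquad
\frac{d\varphi_1}{d\beta}=\frac{r_2}{r_1}\cos d,\qquad
\frac{d\varphi_2}{d\beta}=\frac{r_1}{r_2}\cos d .
\end{equation}

Let $\delta=\theta/2$. Let $g$ be the centred Gaussian density of variance $\Lambda^2$, and $\Phi$ its distribution function. We use the labels $k=-J,\dots,J$, where $J\ge2\Lambda^2+2$, and denote by $F_k$ the total mass of the labels up to $k$. A configuration is called standard if, for some $p\in\delta\mathbb Z$, label $k$ has position $p+k\delta$ and
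\[
F_k=\Phi(k),\qquad -J\le k<J .
\]
We shall construct a cycle that takes a standard configuration to a standard one and increases $p$ by $M\theta+\delta$, in time less than $M\theta+\delta$. The parameters are chosen in the order $\Lambda,J,M$.

For $0\le u\le1$, let $\rho_k(u)^2$ be the masses for which $F_k=\Phi(k-u)$, $-J\le k<J$. For these $k$ put
\[
g_k=g(k-u),\qquad h_k=\frac{g_k}{2\rho_k\rho_{k+1}\sin\delta},
\]
and put $g_k=h_k=0$ for $k=-J-1$ and $k=J$. We need a lower bound for
\begin{equation}\label{bk}
\begin{split}
b_k&=h_k\Big(\frac{\rho_{k+1}}{\rho_k}\cos\delta-1\Big)+h_{k-1}\Big(\frac{\rho_{k-1}}{\rho_k}\cos\delta-1\Big)\\
&=\frac{g_k+g_{k-1}}{2\rho_k^2}\cot\delta-h_k-h_{k-1},
\end{split}
\end{equation}
where a term with $h=0$ is omitted.

For $0\le t\le1$ we have
\[
g(x-t)\le e^{1/(8\Lambda^2)}g(x)^{1-t}g(x-1)^t\le e^{1/(8\Lambda^2)}\big((1-t)g(x)+t\,g(x-1)\big).
\]
Integration over $t$ gives, for $|k|<J$,
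\[
\frac{g_k+g_{k-1}}{2\rho_k^2}\ge e^{-1/(8\Lambda^2)} .
\]
The same inequality holds for $k=\pm J$, because $1-\Phi(x)\le\Lambda^2g(x)/x$ for $x>0$ and $J\ge2\Lambda^2+2$. Next, the Cauchy--Schwarz inequality with $x=k-u$ gives
\[
\rho_k\rho_{k+1}\ge\int_0^1\sqrt{g(x-t)g(x+t)}\,dt\ge e^{-1/(2\Lambda^2)}g_k .
\]
Therefore
\[
b_k\ge\frac{e^{-1/(8\Lambda^2)}\cos\delta-e^{1/(2\Lambda^2)}}{\sin\delta}.
\]
As $\Lambda\to\infty$, the right-hand side tends to $-\tan(\delta/2)$, which exceeds $-2\delta/3$ since $\delta\le\pi/8$. We fix $\Lambda$ so that, for all $J$, $k$ and $u$,
\begin{equation}\label{bbound}
b_k\ge-2\delta/3 .
\end{equation}

The cycle has two parts.

(a) \emph{Transport.} Put $\ve=1/M$. Constants in $O(\cdot)$ may now depend on $\theta,\Lambda,J$, but not on $M$. We run $M$ periods of two rounds each, a round lasting $\delta(1+3\ve/8)$. At the start of a round, alternate labels have phase exactly $0$ and the remaining ones have phase $\delta+O(\ve)$. Every label $k<J$ of phase $0$ is paired with the label $k+1$, which is in the middle of the same gate. Each pair $(k,k+1)$ occurs once in a period.

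In period $\nu$, put $u=\nu\ve$. A round starts with a rotation $e^{-i\beta_k\sigma_x}$ on each pair, which lowers $F_k$ from $\Phi(k-u+\ve)$ to exactly $\Phi(k-u)$. At all times the moduli of the amplitudes are $\rho_k(u)+O(\ve)$, and the $\rho_k$ are bounded away from zero. By \eqref{flow}, such an angle exists for small $\ve$, and
\[
\beta_k=\ve h_k+O(\ve^2).
\]
The rest of the round is spent on phase rotations of single labels.

A label $k$ that began the round with phase $0$ advances at full rate for all the remaining time. By \eqref{flow}, it ends the round with phase
\begin{equation}\label{mid}
\delta+\ve\Big[\frac{3\delta}8+h_k\Big(\frac{\rho_{k+1}}{\rho_k}\cos\delta-1\Big)\Big]+O(\ve^2).
\end{equation}
The deviation of its partner's phase from $\delta$ enters \eqref{mid} only at order $\ve^2$. The bound $\delta+O(\ve)$ is therefore reproduced with one constant for all rounds.

In the next round, the same label is paired with $k-1$ (if $k>-J$). At full rate it would reach the phase
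\[
\theta+\ve\,(3\delta/4+b_k)+O(\ve^2).
\]
By \eqref{bbound}, this exceeds $\theta$ when $\ve$ is small. We stop the label at exactly $\theta$, so that it enters the next gate with phase $0$. This closes the induction over the rounds.

Before the first round, we give the labels in the middle of a gate the phases \eqref{mid} with $u=0$. After the last round, we reset the phases of such labels to $\delta$. These two adjustments take time $O(\ve)$. The first part of the cycle thus takes time
\begin{equation}\label{parta}
M\theta+3\delta/4+O(\ve).
\end{equation}
It advances every position by $M\theta$ and leaves $F_k=\Phi(k-1)$ for $-J\le k<J$.

(b) \emph{Renewal of the ends.} Consider two labels in one gate, with $w=\zeta_1/\zeta_2$ small. The rotation $e^{-i\beta\sigma_x}$ with
\[
\tan2\beta=\frac{2\,\mathrm{Im}\,w}{1-|w|^2}
\]
makes the ratio real. A rotation generated by $\sigma_y$ then makes it zero, and a phase rotation restores the phase of the second label. All three angles are $O(|w|)$, with an absolute constant. A light label can thus be merged into a heavy one in time $O(|w|)$, and the inverse operation splits it off again.

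We merge the label $-J$ into $-J+1$. From the label $J$ we split off a new label $J+1$, of mass $1-\Phi(J-1)$, at a position greater by $\delta$. In each case the two positions lie in a common gate. The two mass ratios are
\[
\frac{\Phi(-J-1)}{\Phi(-J)-\Phi(-J-1)},\qquad\frac{1-\Phi(J-1)}{\Phi(J-1)-\Phi(J-2)},
\]
and both tend to zero as $J\to\infty$. We fix $J$ so that part (b) takes time at most $\delta/16$. After the renaming $k\mapsto k-1$, the configuration is standard again, and $p$ has gained a further $\delta$.

Finally, we fix $M$ so large that part (a) is valid and the last term of \eqref{parta} is at most $\delta/16$. One cycle then advances the packet by $(2M+1)\delta$ in time at most $(2M+7/8)\delta$.

Start from a standard configuration with all positions negative. It is a known clock state tensored with $\psi$, and it is prepared in time $O(1)$. Repeat the cycle until all positions exceed $n\theta$. The state is now a known clock state tensored with $U_n\psi$, and the clock is erased in time $O(1)$. This proves (ii), with
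\[
c(\theta)=\frac{\theta}{8(2M+1)} .
\]
We have not tried to optimize this constant, and we do not know whether $\sin\theta$ can be reached without error.

\section{Exchange of registers and reversal of a chain}

Two registers of $p$ qubits can be exchanged with $2p+1$ gates $G(\pi/4)$. This is a form of the Majorana description of reversal in \cite{BSGC}, and the verification is short. Let $\gamma_1,\dots,\gamma_{2p+1}$ be anticommuting Hermitian Pauli operators on $p$ qubits. They generate the full matrix algebra, and their product is a scalar. The operators $Q_k=\gamma_k\otimes\gamma_k$ commute, and their product is $\pm I$. Put $V=\prod_ke^{-i\pi Q_k/4}$. Since $\gamma_j\otimes I$ anticommutes with $Q_k$ exactly when $k\ne j$,
\[
V(\gamma_j\otimes I)V^{-1}=(\gamma_j\otimes I)\prod_{k\ne j}iQ_k=\pm\,I\otimes\gamma_j ,
\]
with a sign that does not depend on $j$. Conjugation fixes the scalar $\gamma_1\cdots\gamma_{2p+1}$, so the sign is $+$. The same holds with the two factors interchanged. Hence $V$ is the exchange, up to a phase.

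By (i), the exchange takes time $\sqrt2\,p+o(p)$ with vanishing error. By (ii), it can be done exactly in time $(\pi/2-2c)p+O(1)$, where $c=c(\pi/4)$. The Ising interaction thus transmits $1/\sqrt2$ qubits per unit time in both directions simultaneously, whereas the use of CNOTs one at a time gives $2/\pi$. The ratio to the entanglement bound $2p/\alpha$ drops from $1.502$ to $\alpha/\sqrt2<1.353$.

Consider next a chain of $N$ sites with $q$ qubits on each, $q$ even. We allow local ancillas and one Ising coupling on each bond. Divide every site into two blocks of $q/2$ qubits. The order of the $2N$ blocks is reversed by $2N$ alternating layers of adjacent transpositions. Half of these layers act inside the sites and are free. Each of the others consists of simultaneous exchanges of $q/2$ qubits across all bonds. A final local exchange restores the order of the blocks within each site. The chain is thus reversed exactly in time
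\[
\big((\pi/4-c)\,q+O(1)\big)N .
\]
For fixed $N$ and $q\to\infty$, it is reversed with vanishing error in time $(1/\sqrt2+o(1))\,qN$.

For all large $q$, both times are below the time $\pi/4$ per qubit of \cite{Rau}, \cite{BSGC}. The same improvement holds for $q=1$ if only the central bond is constrained, as in the lower bound of \cite{BSGC}, because reversal is then an exchange of the two halves up to local unitaries. The case of one qubit per site with all bonds constrained remains open.

\section{Optimality of the constant}

Let the $n$ gates act on distinct pairs of qubits, so that $P_1,\dots,P_n$ commute and take all sign patterns $s\in\{\pm1\}^n$. Consider protocols that alternate arbitrary unitaries on the ancillas, local or not and free of charge, with Hamiltonians
\begin{equation}\label{class}
H_0+\sum_{j=1}^nP_j\otimes K_j .
\end{equation}
Here $H_0$ and the $K_j$ are Hermitian operators on the ancillas, $\|K_j\|\le1$, and the $K_j$ have mutually orthogonal ranges. These operators may change from one pulse to the next. The protocols of Sections 3--5, described by the generators \eqref{gens}, are of this form.

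We apply the continuous-time adversary argument \cite{Moc}, \cite{Bel}. Let $\chi_s(t)$ be the state of the ancillas when the data have the sign pattern $s$. Let $s^j$ be $s$ with its $j$-th sign reversed, and let $\Pi_j$ be the projector on the range of $K_j$. The free unitaries preserve inner products, and during a pulse
\[
\Big|\frac d{dt}\langle\chi_{s^j},\chi_s\rangle\Big|=2\,|\langle\chi_{s^j},K_j\chi_s\rangle|\le\|\Pi_j\chi_{s^j}\|^2+\|\Pi_j\chi_s\|^2 .
\]
Summed over $j$ and averaged over $s$, the right-hand side is at most $2$.

Each of these inner products starts at $1$. If the error of the protocol is $\ve$, it ends within $2\ve$ of $e^{-2i\theta s_j}$. It therefore moves by at least $2\sin\theta-2\ve$, and the time of the protocol satisfies
\begin{equation}\label{lower}
T\ge n(\sin\theta-\ve).
\end{equation}
This proves (iii).

Together with \eqref{time}, the bound \eqref{lower} shows that the asymptotic cost of $G(\theta)$ in the class \eqref{class} is exactly $\sin\theta$. For a single gate the cost is half the arc from $1$ to $e^{2i\theta}$, while for a long sequence of gates it is half the chord.

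\begin{thebibliography}{99}

\bibitem{BSGC} A.~Bapat, E.~Schoute, A.~V.~Gorshkov and A.~M.~Childs, {\it Nearly optimal time-independent reversal of a spin chain}, arXiv:2003.02843.

\bibitem{Bel} A.~Belovs, {\it Variations on quantum adversary}, arXiv:1504.06943.

\bibitem{BJY} A.~Belovs, S.~Jeffery and D.~Yolcu, {\it Taming quantum time complexity}, arXiv:2311.15873.

\bibitem{BY} A.~Belovs and D.~Yolcu, {\it One-way ticket to Las Vegas and the quantum adversary}, arXiv:2301.02003.

\bibitem{BHLS} C.~H.~Bennett, A.~W.~Harrow, D.~W.~Leung and J.~A.~Smolin, {\it On the capacities of bipartite Hamiltonians and unitary gates}, arXiv:quant-ph/0205057.

\bibitem{Boas} R.~P.~Boas, {\it Entire Functions}, Academic Press, New York, 1954.

\bibitem{CC} J.~Carolan and A.~M.~Childs, {\it Optimal quantum algorithms for ordered search}, arXiv:2609.34293.

\bibitem{CLVV} A.~M.~Childs, D.~W.~Leung, F.~Verstraete and G.~Vidal, {\it Asymptotic entanglement capacity of the Ising and anisotropic Heisenberg interactions}, arXiv:quant-ph/0207052.

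\bibitem{Dur} W.~D\"ur, G.~Vidal, J.~I.~Cirac, N.~Linden and S.~Popescu, {\it Entanglement capabilities of nonlocal Hamiltonians}, Phys. Rev. Lett. {\bf 87} (2001), 137901.

\bibitem{FGG} E.~Farhi, J.~Goldstone and S.~Gutmann, {\it A quantum algorithm for the Hamiltonian NAND tree}, Theory Comput. {\bf 4} (2008), 169--190.

\bibitem{Fey} R.~P.~Feynman, {\it Quantum mechanical computers}, Found. Phys. {\bf 16} (1986), 507--531.

\bibitem{Har} A.~W.~Harrow, {\it Coherent communication of classical messages}, Phys. Rev. Lett. {\bf 92} (2004), 097902.

\bibitem{KBG} N.~Khaneja, R.~Brockett and S.~J.~Glaser, {\it Time optimal control in spin systems}, Phys. Rev. A {\bf 63} (2001), 032308.

\bibitem{Moc} C.~Mochon, {\it Hamiltonian oracles}, arXiv:quant-ph/0602032.

\bibitem{Rau} R.~Raussendorf, {\it Quantum computation via translation-invariant operations on a chain of qubits}, Phys. Rev. A {\bf 72} (2005), 052301.

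\bibitem{VC} G.~Vidal and J.~I.~Cirac, {\it Catalysis in nonlocal quantum operations}, Phys. Rev. Lett. {\bf 88} (2002), 167903.

\bibitem{VHC} G.~Vidal, K.~Hammerer and J.~I.~Cirac, {\it Interaction cost of non-local gates}, Phys. Rev. Lett. {\bf 88} (2002), 237902; arXiv:quant-ph/0112168.

\end{thebibliography}

\end{document}
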